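\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\Art}{Art}
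\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Spec}{Spec}

\title{Conductor-discriminant inequalities for arbitrary curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G20, 14H25, 14J17; Secondary: 14B05, 14D15}
\keywords{Artin conductor, discriminant, wild ramification, complete intersection}

\begin{document}

\begin{abstract}
Let $X$ be a curve of positive genus over a complete discretely valued field $K$ whose residue field is algebraically closed, of any characteristic. We bound the Artin conductor of the minimal regular model of $X$ in two ways. First, if $X\to\P^1_K$ is a simply branched cover with discriminant form $b$, then $-\Art(X/K)\leq\nu(\disc b)$. Every curve has such a cover if $\mathrm{char}(K)\neq2$, and the reduction may be wild. A variant holds for covers with higher ramification and arbitrary monodromy. Second, $-\Art(X/K)$ is at most the discriminant of any normal local complete intersection model of $X$, in any codimension, and we determine when equality holds. Both results come from a dimension count on Greenberg schemes that expresses the uniqueness of minimal resolutions.
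\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field with valuation $\nu$, ring of integers $\O_K$, uniformizer $t$, and algebraically closed residue field $k$.\footnote{Our invariants are unchanged by unramified extension and completion, so the main results hold over any excellent discrete valuation ring with perfect residue field.} Let $X$ be a smooth, projective, geometrically connected curve over $K$ of genus $g\geq1$.

A \textit{conductor-discriminant inequality} bounds the degeneracy of the minimal regular model of $X$ by a discriminant computed from equations for $X$. Obus, Srinivasan, and Stewart (\cite{OSS}, \cite{Ste}) prove one for cyclic covers of $\P^1_K$ of degree prime to $\mathrm{char}(k)$. In this paper, we prove such inequalities without a group action and without any hypothesis on $\mathrm{char}(k)$.

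\subsection{Artin Conductor and Discriminants}\hfill

The \textit{Artin conductor} of a regular model $\Y$ of $X$ is
\[\Art(\Y)=\chi_{\text{\'et}}(X_{\overline K})-\chi_{\text{\'et}}(\Y_s)-\mathrm{Sw}\,H^1_{\text{\'et}}(X_{\overline K},\mathbb{Q}_l).\]
We write $\Art(X/K)$ for its value on the minimal regular model. If the special fiber $\Y_s$ has $m$ components and the Jacobian of $X$ has conductor exponent $\varphi(X/K)$, then by \cite[Proposition 1]{Liu},
\begin{equation}\label{eq:liu}
-\Art(\Y)=m-1+\varphi(X/K).
\end{equation}
In particular $-\Art(X/K)\leq-\Art(\Y)$, with equality only if $\Y$ is minimal.

We use two kinds of discriminant. If $\phi:X\to\P^1_K$ is separable of degree $n$, the normalization of $\P^1_{\O_K}$ in $K(X)$ is finite and flat over $\P^1_{\O_K}$. The determinant of its trace form is a binary form $b$ over $\O_K$ of degree $2g-2+2n$, defined up to a unit, which we call the \textit{discriminant form} of $\phi$. The cover is \textit{simply branched} if $\disc b\neq0$. If $\mathrm{char}(k)\neq2$ and $X$ is given by $y^2=f(x)$ with $f\in\O_K[x]$ square-free of even degree, then $b=f$.

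If $\X$ is a local complete intersection (\textit{lci}) model of $X$, the Mumford--Deligne isomorphism (\cite{Del}, \cite{Sai}) identifies the generic fibers of the lines $\langle\omega_\X,\omega_\X\rangle$ and $(\det R\Gamma(\X,\O_\X))^{\otimes12}$. The \textit{discriminant} $\Delta(\X)$ is the integer defined by
\[\langle\omega_\X,\omega_\X\rangle=t^{\Delta(\X)}(\det R\Gamma(\X,\O_\X))^{\otimes12}.\]
For a Weierstrass equation, a plane curve, or a complete intersection in projective space, it is the valuation of the classical discriminant (see Subsection \ref{ss:standard}).

\subsection{Conductor-Discriminant Inequality}\hfill

For an elliptic curve, $-\Art(X/K)$ equals the valuation of the minimal discriminant (\cite{Ogg}, \cite{Sai}). Liu proved an inequality in genus $2$ (\cite{Liu}). After work of Srinivasan (\cite{Sri1}, \cite{Sri2}), hyperelliptic curves with $\mathrm{char}(k)\neq2$ were treated in \cite{OS}. For $y^n=f(x)$ with $\mathrm{char}(k)\nmid n$ and $n\mid\deg f$, the main theorem of \cite{OSS} and \cite{Ste} is
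\begin{equation}\label{eq:oss}
-\Art(X/K)\leq(n-1)\,\nu(\disc(\mathrm{rad}f)).
\end{equation}
Kohls had earlier bounded $\varphi(X/K)$ in this setting (\cite{Koh}). For simply branched covers of degree less than $\mathrm{char}(k)$, Spencer expressed the wild part of $\varphi(X/K)$ in terms of the branch locus (\cite{Spe}). The question for plane curves is raised in \cite[Section 6]{BCLS}.

For a normal lci model $\X$ with minimal resolution $\Y$, Eriksson (\cite{Eri}) showed that $\Delta(\X)+\Art(\Y)=12p_g+(C,C)$. Here $p_g$ is the total geometric genus of the singularities and $-C$ is the canonical cycle. The two terms have opposite signs, so this does not by itself give an inequality. For complex analytic singularities, the sign is given by Enokizono's bound $-(C,C)\leq8p_g$ (\cite{Eno}; see also \cite{KN}). We do not use that result.

\subsection{Rigidity of Minimal Resolutions}\hfill

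The proof of \eqref{eq:oss} constructs a regular model and counts its components. We use instead the fact that a minimal resolution is unique, so that it cannot move in a family over $k$. An isolated solution of a system of equations requires at least as many equations as unknowns. Applied to a Greenberg scheme, this observation gives an inequality between the lengths of two deformation modules (Theorem \ref{thm:rigid}). The Riemann--Roch theorem turns it into a bound for the Artin conductor.

The count has precedents in the comparison between deformations of a surface singularity and of its resolution, due to Artin and Wahl (\cite{Art}, \cite{Wah}), and in the jet scheme arguments of Denef and Loeser (\cite{DL}).

\subsection{Main Results}\hfill

Our first theorem applies to every curve if $\mathrm{char}(K)\neq2$, since a Lefschetz pencil on $X$ defines a simply branched cover.

\begin{theorem}\label{thm:simple}
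Let $X\to\P^1_K$ be a simply branched cover of any degree, with discriminant form $b$. Then
\[-\Art(X/K)\leq\nu(\disc b).\]
\end{theorem}
\begin{proof}
This follows from Proposition \ref{prop:simple}.
\end{proof}

\begin{notation}\label{not:cover}
Let $\phi:X\to\P^1_K$ be a cover of degree $n$, with ramification index $e_P$ at $P\in X(\overline K)$. Assume $\mathrm{char}(K)$ is zero or exceeds every $e_P$. Let $d$ be the number of geometric branch points, and let $b_0$ be a primitive binary form over $\O_K$ of degree $d$ vanishing at them. Let $a\geq0$ be least such that $t^a$ lies in the different of $K(X)/K(\P^1)$ at every prime above the generic point of $\P^1_k$.
\end{notation}

\begin{theorem}\label{thm:cover}
Keep Notation \ref{not:cover}. Then
\[-\Art(X/K)\leq\tfrac32(n-1)\,\nu(\disc b_0)+3dna+\sum_P\nu(e_P!).\]
\end{theorem}
\begin{proof}
This follows from Proposition \ref{prop:cover}.
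\end{proof}

If $\mathrm{char}(K)=0$ and $w=\max_{1\leq j\leq n}\nu(j)$, then $a\leq1+w$ by Lenstra's bound for the different (\cite[Proposition 4.1.1]{Jav}). The last two terms then total at most $dn(3+4w)$, however wild the reduction is.

The next theorem shows that the minimal regular model has the smallest discriminant among all normal lci models. Its equality case contains Ogg's formula.

\begin{theorem}\label{thm:lci}
Let $\X$ be a normal lci model of $X$, and let $p_g$ be the sum of the geometric genera of its singular points. Then
\[-\Art(X/K)+\tfrac23p_g\leq\Delta(\X).\]
Moreover, $-\Art(X/K)=\Delta(\X)$ if and only if all singular points of $\X$ are rational double points and the minimal resolution of $\X$ is the minimal regular model.
\end{theorem}
\begin{proof}
This follows from Proposition \ref{prop:normal} and \eqref{eq:liu}.
\end{proof}

Normality cannot simply be omitted (Remark \ref{rmk:fold}), but a positivity condition can replace it. Standard families and their discriminants are defined in Subsection \ref{ss:standard}.

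\begin{theorem}\label{thm:standard}
Let $(M,N)$ be a standard family with $N$ of rank at most $9$. Let $\X$ be a model of $X$, not necessarily normal, which is the zero scheme of a section $f$ of $N$. If $\omega_\X$ is nef, $H^0(\X_s,\O)=k$, and $H^1(\X_s,N)=0$, then
\[-\Art(X/K)\leq\nu(\Disc f).\]
\end{theorem}
\begin{proof}
This follows from Proposition \ref{prop:nonnormal}.
\end{proof}

These hypotheses hold for all flat complete intersections of types $(2,3)$ and $(2,2,2)$, and for ample curves of positive genus on a smooth projective toric surface. They also hold for hyperelliptic Weierstrass equations.

\begin{remark}
Two gaps remain. Theorem \ref{thm:cover} does not recover the sharp constant of \eqref{eq:oss}, and we do not know whether $\frac32$ can be replaced by $1$. Also, Theorems \ref{thm:lci} and \ref{thm:standard} do not cover non-normal complete intersections of arbitrary multidegree.
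\end{remark}

\subsection{Outline of Paper}\hfill

Section \ref{s:disc} relates $\Delta(\X)$ to the tangent complex. Section \ref{s:rigid} carries out the dimension count. We apply it to covers in Section \ref{s:covers} and to lci models in Section \ref{s:lci}. These last two sections are independent of each other.

\section*{Notation and Conventions}

A \textit{model} of $X$ is a flat projective $\O_K$-scheme with generic fiber $X$. It need not be normal. We extend $\nu$ to $\overline K$ and write $\ell$ for length. When a complex has cohomology of finite length, $h^i$ denotes these lengths and $\chi$ their alternating sum. Tensor products of complexes are derived.

Given perfect complexes $\sA,\sB$ of $\O_K$-modules and an isomorphism $\sA_K\cong\sB_K$, we define $[\sB:\sA]$ by $\det\sA=t^{[\sB:\sA]}\det\sB$. This index is additive. It equals $\chi(\cone(\sA\to\sB))$ whenever the isomorphism extends to a morphism.

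On a regular model, $(D,E)$ is the intersection number of two divisors that are disjoint on the generic fiber. \textit{Nef} means of non-negative degree on every vertical curve. We use the \textit{negativity lemma} in the following form: given a generically finite morphism from a regular model, a divisor is effective if it has non-positive degree on each contracted curve and non-negative coefficients along all other prime divisors.

\section*{AI Statement}
This paper was written by an AI system.

\section{Discriminants of Models}\label{s:disc}

In this section, we collect the forms of the Noether formula that we need.

\subsection{Comparison with a Resolution}

\begin{notation}\label{not:lci}
Let $\X$ be an lci model. The sheaf $\Omega_{\X/\O_K}$ is its cotangent complex and has determinant $\omega_\X$. Let $T_\X$ be the derived dual of $\Omega_{\X/\O_K}$, and set
\[T^1_\X=\cH^1(T_\X),\qquad\cD_\X=\cone(\omega_\X^{-1}\to T_\X),\]
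where the map is dual to the canonical map $\Omega_{\X/\O_K}\to\omega_\X$. Let $\pi:\Y\to\X$ be the minimal resolution of the normalization of $\X$. Define $\cE$, $p_g$, and a vertical divisor $C$ by
\[\cE=\cone(\O_\X\to R\pi_*\O_\Y),\qquad p_g=-\chi(\cE),\qquad\omega_\Y=\pi^*\omega_\X(-C).\]
\end{notation}

If $\X$ is normal, then $p_g=\ell(R^1\pi_*\O_\Y)$. In general, the non-contracted part of $C$ is the conductor of the normalization. Since $(\omega_\Y,E)\geq0$ for contracted $E$, the negativity lemma gives $C\geq0$.

\begin{lemma}\label{lem:compare}
Keep Notation \ref{not:lci}.
\begin{enumerate}[\upshape(i)]
\item $\Delta(\X)-\Delta(\Y)=12p_g-2(\pi^*\omega_\X,C)+(C,C)$.
\item $\chi(L\pi^*\cD_\X)=\chi(\cD_\X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $[R\Gamma(\O_\X):R\Gamma(\O_\Y)]=p_g$. The Deligne pairing is invariant under birational pullback, and twisting one argument by a vertical divisor changes it by the intersection number. This gives (i).

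The two sides of (ii) differ by $\chi(\cD_\X\otimes\cE)$. The complexes $T_\X$ and $\omega_\X^{-1}$ have the same rank and determinant, and $\cE$ is supported on $\X_s$. So the difference vanishes, by d\'evissage and Riemann--Roch on the components of $\X_s$.
\end{proof}

\begin{prop}[Bloch, Saito, Eriksson]\label{prop:noether}
If $\X$ is a regular model, then $\Delta(\X)=-\Art(\X)$. If $\X$ is a normal lci model, then
\begin{equation}\label{eq:noether}
\chi(\cD_\X)=-\Delta(\X).
\end{equation}
\end{prop}
\begin{proof}
The first statement is \cite[Theorem 1]{Sai}. By \cite{Blo}, \cite{Sai}, and \cite[Section 4]{Eri}, the discriminant of a normal lci model is the degree of the localized Chern class $c_2^{\X_s}(\Omega_{\X/\O_K})$. By the projection formula and Lemma \ref{lem:compare}(ii), we may compute this degree and $\chi(\cD_\X)$ on $\Y$.

The divisor of the generically acyclic complex $L\pi^*\cD_\X$ is zero. Hence its class in $K$-theory with supports in $\Y_s$ is a combination of closed points. Such a class is self-dual and satisfies $\chi=-\deg c_2$. The Whitney formula now gives \eqref{eq:noether}.
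\end{proof}

\subsection{Standard Families}\label{ss:standard}

\begin{defn}
A \textit{standard family} $(M,N)$ consists of a smooth projective $\Z$-scheme $M$ of relative dimension $r+1$ and a globally generated vector bundle $N$ of rank $r$. We require that, in every characteristic, a general point of the affine space on $H^0(M,N)$ cuts out a smooth connected curve.
\end{defn}

Let $S$ be the open subset of this affine space where the zero scheme has dimension $1$. The universal curve over $S$ is flat and lci. Its total space is regular, being open in a vector bundle over $M$.

The Mumford--Deligne isomorphism and the determinant of cohomology of $\cD[1]$ each define a divisor on $S$, compatibly with base change. Both are supported on the locus of singular curves, so their generic points have residue characteristic $0$. Applying Proposition \ref{prop:noether} at these points shows that the two divisors are equal and effective. Let $\Disc$ be a primitive integer polynomial defining their closure. It is the usual discriminant when the singular curves form an irreducible hypersurface whose general member has one node. We have shown:

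\begin{lemma}\label{lem:standard}
If a model $\X$ is the zero scheme of $f\in H^0(M,N)\otimes\O_K$, then $\Delta(\X)=\nu(\Disc f)$ and \eqref{eq:noether} holds.
\end{lemma}

\section{The Rigidity Inequality}\label{s:rigid}

In this section, we prove the inequality on which all of our results rest.

\subsection{A Dimension Count}\hfill

For an affine $\O_K$-scheme $U$ of finite type, $U(\O_K/t^m)$ is the set of $k$-points of the Greenberg scheme $\Gr_m(U)$, which is functorial in $U$ (see \cite[Chapter 4]{CNS}). If $U$ is smooth of relative dimension $c$, then $\Gr_m(U)$ has pure dimension $mc$. A coset of a submodule of $(\O_K/t^m)^N$ is closed in $\Gr_m(\A^N)$, of dimension equal to the length of the submodule.

We give $U(\O_K)$ the coarsest topology for which all the maps to the $\Gr_m(U)$ are Zariski continuous. For a function $h$ on $U$, the sets $\{u:\nu(h(u))\leq j\}$ are open. Hence it is an open condition for the generic point $u_K$ to lie in a given open subscheme of $U$.

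Let $\cZ$ be a quasi-separated algebraic stack locally of finite type over $\O_K$, and let $z\in\cZ(\O_K)$. For an $\O_K$-module $I$, let $\Def_z(I)$ be the module of isomorphism classes of lifts of $z$ to the split square-zero extension $\O_K\oplus I$. Let $\Inf_z(I)$ be the module of automorphisms of the trivial lift.

\begin{defn}\label{def:rigid}
The point $z$ is \textit{rigid} if
\begin{enumerate}[\upshape(i)]
\item $\Inf_z(K)=\Def_z(K)=0$, and
\item there are a smooth morphism $U\to\cZ$ with $U$ affine and a lift $u\in U(\O_K)$ of $z$, such that all points of a neighborhood of $u$ in $U(\O_K)$ map to objects isomorphic to $z$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:count}
If $z$ is rigid, then $\ell(\Inf_z(K/\O_K))\leq\ell(\Def_z(K/\O_K))<\infty$.
\end{prop}
\begin{proof}
Call the two lengths $\alpha$ and $\beta$. We may assume $U\to\cZ$ has pure relative dimension $c$. Let $G$ be an affine \'etale cover of $U\times_{\cZ,z}\Spec\O_K$, and let $q:G\to U$ be the projection. Then $G$ is smooth over $\O_K$ of relative dimension $c$, and $q(G(\O_K))$ contains a neighborhood of $u$.

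For $w\in G(\O_K)$ with image $u'$, there is an exact sequence
\[0\to\Inf_z(I)\to\Hom(w^*\Omega_G,I)\to\Hom(u'^*\Omega_U,I)\to\Def_z(I)\to0.\]
Taking $I=K$ and $I=K/\O_K$, we see that $u'^*\Omega_U\to w^*\Omega_G\cong\O_K^c$ has cokernel of finite length $\alpha$ and kernel of finite length $\beta$. The kernel is the torsion submodule.

Embed $U$ in $\A^N$. Choose $f_1,\dots,f_{N-c}$ in the ideal of $U$ whose differentials at $u$ form a basis of the kernel of $\O_K^N\to u^*\Omega_U$. Some maximal minor $\mu$ of their Jacobian matrix has valuation $\beta$ at $u$. Let $U'\supseteq U$ be their zero scheme. At $u_K$, the scheme $U'_K$ is smooth of dimension $c$, while $U_K$ has dimension at least $c$ because $q_K$ is unramified there. So $U$ and $U'$ agree near $u_K$.

It follows that for some $m>\max(2\alpha,\beta)$, there is an open neighborhood $V$ of the reduction of $u$ in $\Gr_m(\A^N)$ with two properties. First, $\nu(\mu)\leq\beta$ on $V$. Second, every point of $U'(\O_K)$ reducing into $V$ lies in $q(G(\O_K))$. Let $W$ be the preimage of $V$ in $\Gr_{2m}(U')$. It is a non-empty open subset of a fiber of $\Gr_{2m}(\A^N)\to\Gr_{2m}(\A^{N-c})$, so
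\[\dim W\geq2mc.\]

We now bound $\dim W$ from above using the reduction map $W\to V$. By Taylor's formula, each non-empty fiber is a torsor under the kernel of the Jacobian matrix on $(\O_K/t^m)^N$. This kernel has length at most $mc+\beta$.

By Hensel's lemma, each $k$-point of $W$ is congruent modulo $t^{2m-\beta}$ to a point of $U'(\O_K)$. So the image of $W$ in $V$ lies in the image of $\Gr_m(G)$. The fiber of $\Gr_m(q)$ through the reduction of any $w\in G(\O_K)$ contains a torsor under the kernel of $dq$ on $\Hom(w^*\Omega_G,t^{m-\alpha}\O_K/t^m\O_K)$. This kernel has length $\alpha$. Thus the image of $\Gr_m(G)$ has dimension at most $mc-\alpha$.

Altogether $2mc\leq(mc+\beta)+(mc-\alpha)$, as desired.
\end{proof}

\subsection{Minimal Resolutions are Rigid}\hfill

Let $P$ be a projective $\O_K$-scheme. Let $\cM(P)$ be the stack of flat proper families of lci curves with a morphism to $P$. It is algebraic, quasi-separated, and locally of finite type over $\O_K$, by the algebraicity of the stack of curves and of spaces of morphisms (\cite[Quot and Hilbert Spaces; Moduli of Curves]{Stacks}).

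We call $\Y\to P$ \textit{minimal} if $\Y$ is a regular model of a curve, the morphism is non-constant on the generic fiber, and $(\omega_\Y,E)\geq0$ for every contracted curve $E$. Then $\Y$ is the minimal resolution of the normalization of $P$ in its function field. So a minimal morphism is determined, up to unique isomorphism, by its generic fiber.

\begin{theorem}\label{thm:rigid}
Let $\cZ\to\cM(P)$ be representable, separated, and locally of finite type. Let $z\in\cZ(\O_K)$ lie over a minimal morphism $\Y\to P$. Suppose $z_K$ has trivial automorphism group scheme and $\Def_z(K)=0$. Then $z$ is rigid, and hence
\[\ell(\Inf_z(K/\O_K))\leq\ell(\Def_z(K/\O_K)).\]
\end{theorem}
\begin{proof}
Since $\O_K$ is strictly Henselian, $z$ lifts to a point $u$ of a smooth affine chart $U$. After an \'etale refinement, the family of curves over $U$ has a relatively ample line bundle $\mathcal{A}$, of degree $j$ say. For $u'\in U(\O_K)$, let $\Y_{u'}$ be the corresponding curve. We check that three conditions hold for all $u'$ near $u$.

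First, $z_K:\Spec K\to\cZ_K$ is an \'etale monomorphism, hence an open immersion. So $u'_K$ maps to an object isomorphic to $z_K$.

Second, $\Y_{u'}$ is regular at a closed point $y$ if and only if its local equations in a smooth ambient scheme are linearly independent in $\mathfrak m_y/\mathfrak m_y^2$. The failure of this is a closed condition on the pair $(u'\bmod t^2,y)$. By properness, $\Y_{u'}$ is regular for $u'$ near $u$.

Third, twist the relative dualizing sheaf by a line bundle from $P$ to obtain a line bundle $L$ that is nef on $\Y_s$. Then $L^{\otimes j}\otimes\mathcal{A}$ is ample on $\Y_s$, hence on all nearby fibers. A component $E$ of such a fiber has $\deg_E\mathcal{A}\leq j$, so $\deg_EL\geq0$.

Thus $\Y_{u'}\to P$ is minimal, and the isomorphism of generic fibers extends to $\Y_{u'}\cong\Y$. By separatedness, it lifts to an isomorphism in $\cZ(\O_K)$. Now apply Proposition \ref{prop:count}.
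\end{proof}

The next form of the inequality is convenient when $\cZ$ is defined by equations.

\begin{corollary}\label{cor:index}
Let $\cZ$ and $z$ satisfy the hypotheses of Theorem \ref{thm:rigid}, except possibly $\Def_z(K)=0$. Let $\sA,\sB$ be perfect complexes of $\O_K$-modules with cohomology in degrees $0,1$ and with torsion $H^1$. Suppose there is an exact sequence, functorial in $I$,
\[0\to\Inf_z(I)\to H^{-1}(\sA\otimes I)\to H^{-1}(\sB\otimes I)\to\Def_z(I)\to H^0(\sA\otimes I)\to H^0(\sB\otimes I),\]
whose last map is an isomorphism for $I=K$. Then $[\sB:\sA]+h^1(\sB)\geq0$.
\end{corollary}
\begin{proof}
The sequence gives $\Def_z(K)=0$. Let $\overline A\subseteq\overline B$ be the lattices obtained from $H^0(\sA)$ and $H^0(\sB)$ by dividing out torsion, and let $\tau_A,\tau_B$ be the lengths of the torsion.

Take $I=K/\O_K$. Then $H^{-1}(\sA\otimes I)$ has length $\tau_A$, and $H^0(\sA\otimes I)$ is an extension of $H^1(\sA)$ by $\overline A_K/\overline A$. The same holds for $\sB$. So the kernel of the last map has length at most $\ell(\overline B/\overline A)+h^1(\sA)$. By Theorem \ref{thm:rigid},
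\[0\leq\tau_B-\tau_A+\ell(\overline B/\overline A)+h^1(\sA)=[\sB:\sA]+h^1(\sB).\qedhere\]
\end{proof}

\section{Covers of the Projective Line}\label{s:covers}

In this section, we make a cover rigid by fixing its branch points. Keep Notation \ref{not:cover}. Its hypothesis on $\mathrm{char}(K)$ is automatic for simply branched covers.

\subsection{Preliminaries}\hfill

Let $\phi:\Y\to\P^1_{\O_K}$ be the minimal morphism extending the cover, and let $H=\phi^*\O(1)$. Let $R$ be the divisor of $d\phi\in H^0(\Y,\omega_\Y(2H))$. Write $R=R_h+W$ with $R_h$ horizontal and $W$ vertical, and put $c=(H,W)$. Then $\divi(b)=\phi_*R$, so $t^c$ is the content of $b$.

The divisor $R$ is nef. Indeed, $(\omega_\Y,E)\geq0$ if $E$ is contracted, and otherwise $(\omega_\Y,E)\geq-2$ and $(H,E)\geq1$.

Choose the coordinate $x$ so that the section $\infty$ avoids the zeros of $b_0$ and the images of the contracted curves. We then regard $b_0$ as a monic polynomial in $x$. The fiber $\Phi=\phi^{-1}(\infty)$ is finite and flat over $\O_K$, and generically \'etale.

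Let $\cM'$ be the stack whose $S$-points are objects $\Y'\to\P^1$ of $\cM(\P^1)(S)$ together with a morphism $\Phi_S\to\Y'$ over $\P^1$. The inclusion $\Phi\subset\Y$ defines an $\O_K$-point of $\cM'$. Its generic fiber has trivial automorphism group scheme, since deck transformations act freely on an unramified fiber.

The complex
\[\cN=\cone(T_\Y\to\phi^*T_{\P^1})=R\mathcal{H}om(L_{\Y/\P^1},\O_\Y)[1]\]
is a sheaf. Put $\sA=R\Gamma(\Y,\cN(-\Phi))$. By \cite[Chapter III]{Ill}, the modules $\Inf(I)$ and $\Def(I)$ of our point of $\cM'$ are $H^{-1}(\sA\otimes I)$ and $H^0(\sA\otimes I)$. Over $K$, the deformation $x+\epsilon\xi$ of the map corresponds to the restriction of $\xi\partial_x$ to $R_K$.

There is an exact triangle $\cD_\Y\to\O_R(2H)\to\cN$, and $\chi(\cN\otimes\O_\Phi)=(R,\Phi)=c$. By Proposition \ref{prop:noether}, therefore, $[\sA:R\Gamma(\O_R(2H))]=-\Art(\Y)-c$. So whenever Corollary \ref{cor:index} applies to a stack over $\cM'$ with this $\sA$, it gives
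\begin{equation}\label{eq:master}
-\Art(\Y)\leq c+[\sB:R\Gamma(\O_R(2H))]+h^1(\sB).
\end{equation}

\subsection{Bounds for Simply Branched Covers}\hfill

Suppose $\phi$ is simply branched, so that $b=t^cb_0$. Let $B\subset\P^1_{\O_K}$ be the zero scheme of $b_0$. Write $\phi^*B=2R_h+F$, and put
\[F'=\phi^*\divi(b)-2R=F+c\Y_s-2W.\]
Both $F$ and $F'$ are disjoint from $R$ on the generic fiber.

\begin{lemma}\label{lem:residual}
We have $(R,F')\geq0$.
\end{lemma}
\begin{proof}
Let $E$ be a non-contracted prime divisor, with ramification index $e$ and residue degree $f$ over its image. Then $\ord_E\phi^*b\geq ef\ord_ER$, and $\ord_ER=0$ if $ef=1$. So $\ord_EF'\geq0$. For contracted $E$ we have $(F',E)=-2(R,E)\leq0$. Hence $F'$ is effective by the negativity lemma.

Now $R$ meets the vertical part of $F'$ non-negatively because $R$ is nef. It meets the horizontal part non-negatively because they have no common component.
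\end{proof}

\begin{prop}\label{prop:simple}
If $\phi$ is simply branched, then
\[-\Art(\Y)\leq\nu(\disc b)-\tfrac d2\nu(2)-\tfrac12(R,F')\leq\nu(\disc b).\]
\end{prop}
\begin{proof}
\textbf{The stack.} Choose $d+1$ pairwise disjoint sections of $\P^1_{\O_K}$ avoiding the images of the contracted curves. Consider the open substack of $\cM'$ of maps $\phi':\Y'\to\P^1_S$ of degree $n$, with fibers of arithmetic genus $g$, that are finite over these sections.

The line bundle $L=(\det R\phi'_*\O_{\Y'})^{-2}$ has degree $d$ on the fibers of $\P^1_S$. Where $\phi'$ is finite it is also flat, and there the determinant of the trace form is a section of $L$. By interpolation, a unique global section $\mathbf b$ of $L$ agrees with this section along the $d+1$ chosen sections. If $\phi'$ is finite, then $\mathbf b$ is its discriminant. At our $\O_K$-point, $\mathbf b=b$.

Let $\cZ$ be the closed substack on which $\mathbf b$ vanishes along $B$. This is the zero locus of a section of a vector bundle. So we have the exact sequence of Corollary \ref{cor:index}, with $\sB$ the free module $H^0(B,\O(d))$.

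Over $K$, the map $R_K\to B_K$ is an isomorphism. The deformation $x+\epsilon\xi$ moves the branch point $\phi(P)$ by $\epsilon\xi(P)$. Hence the last map of the sequence is $\xi\partial_x\mapsto-t^cb_0'\xi$, which is an isomorphism. Thus \eqref{eq:master} holds, with $h^1(\sB)=0$.

\textbf{The index.} The description of the last map gives
\[[\sB:H^0(B,\O(2))]=cd+\nu(\disc b_0).\]
From $0\to\O_W(-R_h)\to\O_R\to\O_{R_h}\to0$, we get
\[[R\Gamma(\O_R(2H)):H^0(B,\O(2))]=\ell(\O_{R_h}/\O_B)+\chi(\O_W(2H-R_h)).\]
Since $\omega_\Y\cong\O(R_h+W-2H)$, adjunction gives
\[\chi(\O_W(2H-R_h))=3c-\tfrac32(R_h,W)-(W,W).\]

The orders $\O_B\subseteq\O_{R_h}$ are Gorenstein. So their conductor is $\omega_{R_h}\otimes\omega_B^{-1}$, and it has colength $2\ell(\O_{R_h}/\O_B)$ in $\O_{R_h}$. Let $\eta$ be a local generator of $\omega_\Y$. Write $dx=\rho w\eta$ and $b_0=\rho^2\gamma$, where $\rho,w,\gamma$ are local equations of $R_h,W,F$. Then $\omega_{R_h}$ is generated by the residues of $\eta/\rho$, and $\omega_B$ by those of $dx/b_0$. Pullback doubles residues at the ramification points, and $\phi^*(dx/b_0)=(w/\gamma)\,\eta/\rho$. So the conductor is generated by $2\gamma/w$, and
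\[2\ell(\O_{R_h}/\O_B)=d\nu(2)+(R_h,F)-(R_h,W).\]

Substituting into \eqref{eq:master}, we obtain
\[-\Art(\Y)\leq\nu(\disc b_0)+(d-2)c-\tfrac d2\nu(2)-\tfrac12(R_h,F)+2(R_h,W)+(W,W).\]
Since $(W,F)=cd-2(R_h,W)$, we also have
\[(R,F')=(R_h,F)+2cd-4(R_h,W)-2(W,W).\]
The result follows from $\nu(\disc b)=\nu(\disc b_0)+(2d-2)c$ and Lemma \ref{lem:residual}.
\end{proof}

\subsection{Bounds for General Covers}\hfill

We now allow any branching. Put $\beta=t^ab_0$. By the definition of $a$ and the negativity lemma, $\phi^*\divi(\beta)-R$ is effective. Write it as $D+V$ with $D$ horizontal and $V$ vertical. Then $D_K$ is the reduced preimage of the branch locus.

\begin{lemma}\label{lem:h1}
We have $h^1(\O_R(dH))\leq\frac12(R,W+V)$.
\end{lemma}
\begin{proof}
Since $R_h$ is affine, $h^1(\O_R(dH))=h^1(\O_W(dH))$. Since $R$ is nef, it then suffices to show that every effective vertical divisor $Z$ satisfies
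\[h^1(\O_Z(dH))\leq(R,\min(Z,V)).\]
We use induction on $Z$. By duality, removing a component $E$ from $Z$ lowers the left side by at most $h^0(E,\omega_\Y(Z-dH))\leq\max(0,\theta+1)$, where
\[\theta=(R+Z-(d+2)H,E)=(Z-V-D-2H,E).\]
A non-zero effective vertical divisor $Z'$ has $(Z'-H,Z')<0$. So it has a component $E$ with $(Z'-H,E)<0$.

If $Z\not\leq V$, choose $E$ in this way for $Z'=Z-\min(Z,V)$. Then $\theta<0$, and removing $E$ does not change $\min(Z,V)$. If $Z\leq V$, choose $E$ for $Z'=Z$. Then $\max(0,\theta+1)\leq(R,E)$. In both cases the induction step follows.
\end{proof}

\begin{prop}\label{prop:cover}
We have $-\Art(\Y)\leq\frac32(n-1)\nu(\disc b_0)+3dna+\sum_P\nu(e_P!)$.
\end{prop}
\begin{proof}
Let $\cZ\to\cM'$ parametrize sections $\sigma$ of $\omega^{-1}((d-2)H)$ with $\sigma\cdot d\phi'=\phi'^*\beta$. This morphism is affine, and our point lifts to $\cZ$ because $D+V$ is effective. Lifts of $\sigma$ along a first-order deformation are governed by the complex
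\[\omega_\Y^{-1}((d-2)H)\xrightarrow{\ d\phi\ }\O_\Y(dH)\]
in degrees $-1,0$. After tensoring with $I$, the obstruction lies in $H^0$, and the lifts form a torsor under $H^{-1}$. This gives the exact sequence of Corollary \ref{cor:index} with $\sB=R\Gamma(\O_R(dH))$.

We compute its last map over $\overline K$ at a point $P$ with $e=e_P\geq2$. Choose a formal parameter $u$ with $x-\phi(P)=u^e$, and deform this to $u^e+\epsilon\xi(u)$. Modulo the derivative $eu^{e-1}+\epsilon\xi'$, the pullback of $\beta$ is $\epsilon\beta'(\phi(P))(\xi-u\xi'/e)$. So the map is
\[u^i\longmapsto\beta'(\phi(P))(1-i/e)u^i,\qquad0\leq i\leq e-2.\]
Its determinant is $\beta'(\phi(P))^{e-1}e!/e^{e-1}\neq0$. Thus \eqref{eq:master} holds.

Put $\Sigma=\sum_P(e_P-1)\nu(\beta'(\phi(P)))$. The part of the index coming from $\O_{R_h}$ is the valuation of the product of the determinants above. The part coming from $\O_W(-R_h)$ is $(d-2)c$. Hence
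\begin{equation}\label{eq:general}
-\Art(\Y)\leq\Sigma+(d-1)c+\sum_P\nu(e_P!)+h^1(\O_R(dH)).
\end{equation}

Near the specialization of a ramification point $P$, let $\eta$ generate $\omega_\Y$. We can write $dx/\beta=\eta/(\sigma_D\sigma_V)$, where $\sigma_D,\sigma_V$ are local equations of $D,V$. Since $d\beta/\beta$ has residue $e_P$ at $P$,
\[\beta'(\phi(P))=e_P\,\sigma_V(P)\,(d\sigma_D/\eta)(P).\]
The function $d\sigma_D/\eta$ is regular, so summing over $P$ gives $(R_h,V)\leq\Sigma$. Also $(R+V,W)=(dH-D,W)\leq dc$. Therefore $(R,W+V)\leq\Sigma+dc$. By Lemma \ref{lem:h1} and \eqref{eq:general},
\[-\Art(\Y)\leq\tfrac32\Sigma+\tfrac32dc+\sum_P\nu(e_P!).\]

Finally, the numbers $e_P-1$ sum to at most $n-1$ over each branch point, so $\Sigma\leq(n-1)(\nu(\disc b_0)+da)$. The definition of $a$ gives $c\leq na$, and the result follows.
\end{proof}

\section{Local Complete Intersection Models}\label{s:lci}

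Keep Notation \ref{not:lci}. In this section, we apply Theorem \ref{thm:rigid} to $\pi:\Y\to\X$ itself. This bounds $\Delta(\X)-\Delta(\Y)$ from below up to one error term, which we then estimate.

\begin{prop}\label{prop:basic}
Suppose $\X$ satisfies \eqref{eq:noether}, and let $\mathcal Q=\mathcal{E}xt^2(L_{\Y/\X},\O_\Y)$. Then $\mathcal Q$ is a quotient of $\pi^*T^1_\X$, and
\[\Delta(\X)-\Delta(\Y)\geq\tfrac32(\pi^*\omega_\X,C)-(C,C)-h^1(\mathcal Q).\]
\end{prop}
\begin{proof}
Let $\mathbb T$ be the derived dual of $L_{\Y/\X}$. The triangle $\mathbb T\to T_\Y\to L\pi^*T_\X$ shows that $\mathbb T$ has cohomology sheaves in degrees $1,2$ only, and that $\mathcal Q=\cH^2(\mathbb T)$ is a quotient of $\pi^*T^1_\X$. So
\[\chi(\mathbb T)=-h^1(\mathbb T)+h^2(\mathbb T)-h^1(\mathcal Q).\]

Take $\cZ=\cM(\X)$ and $z=\pi$. Then $\Inf_z(I)=H^0(\mathbb T\otimes I)$ and $\Def_z(I)=H^1(\mathbb T\otimes I)$. Since $\mathbb T$ is acyclic on the generic fiber, for $I=K/\O_K$ these are $H^1(\mathbb T)$ and $H^2(\mathbb T)$. Theorem \ref{thm:rigid} therefore gives $\chi(\mathbb T)\geq-h^1(\mathcal Q)$.

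On the other hand, additivity of indices along $\pi^*\omega_\X^{-1}\to\omega_\Y^{-1}\to T_\Y\to L\pi^*T_\X$ gives
\[\chi(L\pi^*\cD_\X)=\chi(\omega_\Y^{-1}|_C)+\chi(\cD_\Y)-\chi(\mathbb T).\]
By adjunction, $\chi(\omega_\Y^{-1}|_C)=(C,C)-\frac32(\pi^*\omega_\X,C)$. Now apply Lemma \ref{lem:compare}(ii) and \eqref{eq:noether}.
\end{proof}

\subsection{Local Estimates}\hfill

Suppose $\X$ is normal, and let $A$ be its local ring at a singular point. In this subsection, a \textit{resolution} is a projective resolution $Y\to\Spec A$. The module $H_A=H^1(Y,\O_Y)$ does not depend on $Y$. We write $C_A$ for the part of $C$ over our point, and also for its pullback to any resolution. Then $-C_A$ is nef on the exceptional curves.

We need a bound for $\ell(T^1_A\otimes H_A)$ that does not grow with the embedding dimension of $A$.

\begin{lemma}\label{lem:tensor}
Let $T$ be an $A$-module of finite length, and let $Y$ be a resolution with $\Fitt_0(T)\O_Y=\O_Y(-J)$. Then
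\[\ell(T\otimes H_A)\leq\ell(H_A)-\tfrac12(J,J).\]
\end{lemma}
\begin{proof}
Choose $m\geq1$ generators of $T$, and write its pullback to $Y$ as $Q=\O_Y^m/\mathcal F$. Since $H^1$ is right exact on $Y$, we have $T\otimes H_A=H^1(Q)$. The sheaf $\mathcal F$ is globally generated. By Cramer's rule, it is locally free with determinant $\O_Y(-J)$.

The closed fiber $E$ of $Y$ has dimension $1$, so $m-1$ general sections of $\mathcal F$ are independent at every point. They give an exact sequence
\[0\to\O_Y^{m-1}\to\mathcal F\to\O_Y(-J)\to0.\]
By Lipman's vanishing theorem, $H^1_E(\O_Y)=0$ (\cite[Section 2]{Lip}). Hence
\[H^0(Q)=H^1_E(\mathcal F)\hookrightarrow H^1_E(\O_Y(-J))=H^0(\O_J).\]

Next filter $Q$ by the images of the $\O_Y^i$. The graded pieces are structure sheaves of subschemes, whose divisorial parts $D_i$ sum to $J$. Since the intersection form is negative definite,
\[\chi(Q)\geq\sum_i\chi(\O_{D_i})=-\tfrac12\sum_i\big((D_i,D_i)+(\omega_Y,D_i)\big)\geq-\tfrac12(\omega_Y,J).\]
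Therefore $h^1(Q)\leq h^0(\O_J)+\frac12(\omega_Y,J)=h^1(\O_J)-\frac12(J,J)$. Finally, $H^1(\O_J)$ is a quotient of $H_A$.
\end{proof}

\begin{lemma}\label{lem:fitting}
Let $Y$ be a resolution with $\Fitt_3(T^1_A)\O_Y=\O_Y(-J)$. Then $J\leq C_A$.
\end{lemma}
\begin{proof}
Write $A$ as a localization of $\O_K[x_1,\dots,x_{r+1}]/(f_1,\dots,f_r)$, adding variables so that $r\geq4$. Then $\mathfrak j=\Fitt_3(T^1_A)$ is generated by the minors of size $r-3$ of $(\partial f_i/\partial x_j)$. At a regular point $T^1_\X$ has at most one generator, so $J$ is exceptional.

Let $\O'$ be the ring of integers of a finite extension of $K$, and let $P\in Y(\O')$ send the closed point into the closed fiber of $Y$. Write $\ord_P$ for the normalized valuation of a pullback to $\O'$. We claim
\begin{equation}\label{eq:arc}
\ord_P\mathfrak j\leq\ord_PC_A+2.
\end{equation}
The lemma follows by taking $P$ transverse to an exceptional curve at a general point, and then enlarging $\O'$ so that the constant $2$ becomes negligible.

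\textbf{Step 1: coordinates along $P$.} Write $\O'=\O_K[u]/(h)$ with $h$ Eisenstein, and lift the coordinates of $P$ to polynomials $x_j(u)$. Let $\Lambda=\O_K[u]_{(t,u)}$. The kernel $\mathfrak p$ of $\Lambda[x]\to\O'$ is generated by $\xi_0=h$ and the $\xi_j=x_j-x_j(u)$.

Write $f_i\equiv\sum_ja_{ij}\xi_j$ modulo $\mathfrak p^2$, with $a_{ij}\in\O'$. The columns with $j\geq1$ form the Jacobian matrix at $P$, so $(a_{ij})$ has rank $r$. Let $d_1\leq\dots\leq d_r$ be the valuations of its elementary divisors. Expanding along a column shows that each of its minors of size $r-2$ lies in $\mathfrak j\O'$. So
\[\ord_P\mathfrak j\leq d_1+\dots+d_{r-2}.\]
After applying an element of $\mathrm{GL}_r(\Lambda)$ to the equations, we may assume $f_i\equiv u^{d_i}l_i(\xi)$ modulo $\mathfrak p^2$. Here the $l_i$ are linear forms over $\Lambda$ that are independent modulo $(t,u)$.

\textbf{Step 2: a dilatation.} Put $e=d_{r-1}+1$ and substitute $\xi_j=u^e\xi_j'$. That is, let $S$ be the localization of $\Lambda[\xi_0',\dots,\xi_{r+1}']/(h-u^e\xi_0')$ at $(t,u,\xi')$. It is regular, and $S/uS$ is a localization of $k[\xi']$.

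For $i<r$, the element $f_i'=f_i/u^{e+d_i}$ lies in $S$ and is congruent to $l_i(\xi')$ modulo $u$. So $S'=S/(f_1',\dots,f_{r-1}')$ is regular, with $u$ a regular parameter. The image of $f_r$ in $S'$ is non-zero, since the $f_i$ are part of a regular system of parameters at $\mathfrak p$. Write it as $u^{e'}f_r'$ with $u\nmid f_r'$. Then $e'\geq2e-1$.

Let $B=S'/(f_r')$. Then $u$ is a non-zero-divisor on $B$, and $B[1/u]$ is a localization of $A[u]$. So $B$ is an lci domain containing $A[u]$, with the same fraction field. Setting $\xi'=0$ extends $P$ to a map $B\to\O'$. Let
\[\theta=\frac{du\wedge dx_1\wedge\dots\wedge dx_{r+1}}{df_1\wedge\dots\wedge df_r}\]
be the standard generator of $\omega_{A[u]/\O_K}$. Then $\omega_{B/\O_K}$ is generated by $u^w\theta$, where
\[w=-(r+2)e+\sum_{i<r}(e+d_i)+e'\ \geq\ d_1+\dots+d_{r-2}-2.\]
It remains to show $w\leq\ord_PC_A$.

\textbf{Step 3: comparison of dualizing modules.} Let $Y_0$ be the minimal resolution of $\Spec A$. Let $\widetilde B$ be the normalization of $B$, which is finite over $B$ by excellence, and let $V$ be its localization at a prime of height one. The trace map gives $\omega_V\subseteq u^w\theta V$.

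By properness there is a morphism $\Spec V\to Y_0\times\A^1$. It is a birational morphism of regular schemes, so the pullback of $\omega_{Y_0\times\A^1}=\O(-C_A)\theta$ lies in $\omega_V$. Thus $\O(-C_A)V\subseteq u^wV$ for every $V$. It follows that each $\gamma\in H^0(Y_0,\O(-mC_A))\subseteq A$ satisfies $\gamma/u^{mw}\in\widetilde B$, and so $\ord_P\gamma\geq mw$.

Choose an effective exceptional divisor $G$ on $Y_0$ with $-G$ ample. Since $-C_A$ is nef, some multiple of $-(mC_A+G)$ is globally generated. Hence $\ord_P(mC_A+G)\geq mw$. Letting $m\to\infty$ proves \eqref{eq:arc}.
\end{proof}

\begin{prop}\label{prop:local}
We have $\ell(T^1_A\otimes H_A)\leq5\,\ell(H_A)-\frac12(C_A,C_A)$.
\end{prop}
\begin{proof}
Choose a resolution $Y$ on which all Fitting ideals of $T^1_A$ become invertible. The closed fiber $E$ is covered by finitely many open sets on which the pullback of $T^1_A$ has the form $\bigoplus_{i=1}^r\O_Y/(g_i)$ with $g_1\mid\dots\mid g_r$. There, $\Fitt_3(T^1_A)\O_Y=(g_1\cdots g_{r-3})$.

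On each of these open sets, four general elements of $T^1_A$ generate the quotient $\bigoplus_{i>r-3}\O_Y/(g_i)$ at all points of $E$. Indeed, failure at a given point has codimension at least $2$, and $\dim E=1$. Let $T$ be the quotient of $T^1_A$ by these four elements. Its pullback is locally a quotient of $\bigoplus_{i\leq r-3}\O_Y/(g_i)$. By Lemma \ref{lem:fitting},
\[\Fitt_0(T)\O_Y\supseteq\Fitt_3(T^1_A)\O_Y\supseteq\O_Y(-C_A).\]

So $T$ has finite length, and after further blow-ups $\Fitt_0(T)\O_Y=\O_Y(-J)$ with $J\leq C_A$. Both $-J$ and $-C_A$ are nef, so $-(J,J)\leq-(J,C_A)\leq-(C_A,C_A)$. Since $\ell(T^1_A\otimes H_A)\leq4\,\ell(H_A)+\ell(T\otimes H_A)$, Lemma \ref{lem:tensor} finishes the proof.
\end{proof}

\subsection{Bounds for Normal Models}

\begin{prop}\label{prop:normal}
If $\X$ is normal, then $-(C,C)\leq\frac{34}{3}p_g$ and
\[\Delta(\X)+\Art(\Y)\geq\tfrac23p_g.\]
The left side is zero if and only if all singular points of $\X$ are rational double points.
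\end{prop}
\begin{proof}
Here $(\pi^*\omega_\X,C)=0$, and $\mathcal Q$ is supported on the exceptional curves. By right exactness of $R^1\pi_*$ and Proposition \ref{prop:local},
\[h^1(\mathcal Q)\leq\ell(T^1_\X\otimes R^1\pi_*\O_\Y)\leq5p_g-\tfrac12(C,C).\]
Lemma \ref{lem:compare}(i) and Propositions \ref{prop:noether} and \ref{prop:basic} now give
\[\Delta(\X)+\Art(\Y)=12p_g+(C,C)\geq-\tfrac12(C,C)-5p_g.\]
Both inequalities follow. They show that $12p_g+(C,C)=0$ if and only if $p_g=0$. This holds exactly when the singularities are rational, and a rational Gorenstein singularity is a double point.
\end{proof}

\subsection{Bounds for Non-normal Models}

\begin{prop}\label{prop:nonnormal}
Under the hypotheses of Theorem \ref{thm:standard}, $-\Art(\Y)\leq\nu(\Disc f)$.
\end{prop}
\begin{proof}
Let $r$ be the rank of $N$. The sheaf $T^1_\X$ is a quotient of the normal bundle $N|_\X$, and $H^1(\X,N)=0$. Hence
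\[h^1(\mathcal Q)\leq h^1(\Y,\pi^*N)=h^1(\cE\otimes N).\]
The complex $\cE$ has cohomology in degrees $0,1$, and $\cH^1(\cE)$ has finite support. Moreover, $r$ general sections generate $N$ at the generic points of $\X_s$. Thus
\[h^1(\cE\otimes N)=h^1(\cH^0(\cE)\otimes N)+r\,\ell(\cH^1(\cE))\leq r\,h^1(\cE).\]
The torsion module $H^0(\cE)$ injects into $H^1(\O_\X)$, which is torsion-free since $H^0(\X_s,\O)=k$. So $h^1(\cE)=p_g$.

Put $\varepsilon=\Delta(\X)-\Delta(\Y)$, $x=(\pi^*\omega_\X,C)\geq0$, and $y=-(C,C)\geq0$. By Lemmas \ref{lem:compare}(i) and \ref{lem:standard} and Proposition \ref{prop:basic},
\[\varepsilon=12p_g-2x-y,\qquad\varepsilon\geq\tfrac32x+y-rp_g.\]
Eliminating $p_g$ gives $(12+r)\varepsilon\geq(18-2r)x+(12-r)y\geq0$. Since $\Delta(\Y)=-\Art(\Y)$ and $\Delta(\X)=\nu(\Disc f)$, we are done.
\end{proof}

\begin{remark}\label{rmk:fold}
Some hypothesis is needed for non-normal models. Suppose $\mathrm{char}(k)\neq2$ and the minimal regular model $\Y$ has a component $E\cong\P^1_k$ with $(E,E)=-m$. Let $\X$ be the pushout of $\Y$ along a double cover $E\to\P^1_k$. Its local rings have embedding dimension at most $3$, so it is an lci model. Here $p_g=0$, $C=E$, and $(\pi^*\omega_\X,C)=-2$. Lemma \ref{lem:compare}(i) gives $\Delta(\X)+\Art(X/K)=4-m$, which is negative for $m\geq5$.
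\end{remark}

\end{document}
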